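\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ee}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}

\title{Maximum self-overlap of uniform hypergraphs:\\ the problem of Erd\H{o}s, Pach and Pyber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large hypergraph must contain several disjoint copies of some large pattern. Erd\H{o}s, Pach and Pyber asked for the largest $f_{k,s}(m)$ such that every $k$-uniform hypergraph with $m$ edges contains $s$ edge-disjoint isomorphic subgraphs with $f_{k,s}(m)$ edges each. For all fixed $k,s\ge2$, we prove that
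\[
f_{k,s}(m)=\Theta\bigl(m^{\alpha}(\log m)^{1-\alpha/s}\bigr),
\qquad \alpha=\frac{s}{k(s-1)+1}.
\]
To our knowledge, the order of magnitude was previously known only for $k=s=2$, and even the exponent was unknown for $k\ge7$. The lower bound comes from a star construction, in which some vertex classes are aligned at random and the others supply distinct leaves. The logarithmic factor is gained by matching the vertices of one class after the remaining classes have been aligned. We also show that nearly extremal partite hypergraphs obey the same bounds on order and codegrees as the random construction.
\end{abstract}

\section{Introduction}\label{sec:intro}

Repeated patterns are among the simplest forms of structure in a network. They allow it to be described more briefly, and they are the object of motif detection and graph matching. When relations involve more than two objects, the natural model is a hypergraph, and one may ask how much repetition is forced by its size alone.

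We measure repetition by the number of edges in a pattern that occurs several times without reusing an edge. A \emph{$k$-graph} is a $k$-uniform hypergraph without multiple edges. Subgraphs need not be induced, and isolated vertices are ignored.

\begin{definition}[Self-similarity]
For a $k$-graph $H$ and an integer $s\ge2$, let $\iota_s(H)$ be the largest $\ell$ such that $H$ contains $s$ pairwise edge-disjoint isomorphic subgraphs with $\ell$ edges each. Put
\[
f_{k,s}(m)=\min\{\iota_s(H):H\text{ is a $k$-graph with $m$ edges}\}.
\]
\end{definition}

Thus $\iota_2(H)$ is the maximum overlap, over all relabellings of the vertices, between two edge-disjoint parts of $H$. Throughout, $k$ and $s$ are fixed, and
\begin{equation}\label{eq:alpha}
\alpha=\alpha_k:=\frac{s}{k(s-1)+1},
\qquad\text{so that}\qquad
s-k(s-1)\alpha=\alpha.
\end{equation}

\paragraph{Related work}
The question for two subgraphs of a graph is due to Jacobson and to Sch\"onheim. Erd\H{o}s, Pach and Pyber \cite{EPP} posed it for general $k$ and $s$, and proved that
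\[
c\,m^{s/(ks-1)}\le f_{k,s}(m)\le C\,m^{\alpha}\frac{\log m}{\log\log m}.
\]
The two exponents agree only when $k=2$. For $s=2$, Gould and R\"odl \cite{GR} showed that the upper exponent is the right one for $k=3$, and Horn, Koubek and R\"odl \cite{HKR} did so for $k=4,5,6$. Lee, Loh and Sudakov \cite{LLS} closed the logarithmic gap for graphs, proving that $f_{2,2}(m)=\Theta((m\log m)^{2/3})$. We know of no result that determines the exponent for $k\ge7$, or the order of magnitude for any other pair $(k,s)$.

Also related is recent work of D'Ascenzo and Michielan \cite{DM} on the maximum overlap of two independent random regular graphs. Their lower bound is built from \emph{common stars}. Two centre cycles are aligned by averaging over rotations. Local sparsity then provides distinct leaf cycles, whose images are still free, and each leaf contributes one more common edge. We apply a similar division into centres and leaves to the vertex classes of a hypergraph.

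\subsection{Random versus adapted alignments}

Two elementary bounds explain the exponent $\alpha$. Suppose that $H$ has $m$ edges and $n$ vertices. If $s$ copies of $H$ are superimposed at random, the expected number of edges common to all of them has order
\[
\frac{m^s}{n^{k(s-1)}}.
\]
Here every vertex acts as a centre. If instead all degrees have order $m/n$, then $H$ contains a matching with $\Omega(n)$ edges, which can be split into $s$ equal parts. Here every vertex acts as a leaf. By \eqref{eq:alpha}, the two bounds meet at $n=m^\alpha$.

The difficulty is that $H$ may have both small and large vertex classes. It is natural to align the small classes at random and to take leaves from the large ones. However, a vertex of a large class may be determined by its neighbours in the small classes. The few edges that survive the random alignment may then meet only a few vertices of the large class, which can no longer supply distinct leaves. We turn such a class into a further centre. Since few of its vertices still matter, it costs no more to align than a small class.

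\subsection{Main results}

The following table compares the earlier lower bounds with the true order of magnitude.

\begin{center}
\begin{tabular}{ccc}
\toprule
Parameters & Earlier lower bound & Order of $f_{k,s}(m)$\\
\midrule
$s=2$, $k=2$ & $(m\log m)^{2/3}$ & $(m\log m)^{2/3}$\\
$s=2$, $k=3$ & $m^{1/2}$ & $m^{1/2}(\log m)^{3/4}$\\
$s=2$, $4\le k\le6$ & $m^{2/(k+1)}(\log m)^{-O(1)}$ & $m^{2/(k+1)}(\log m)^{k/(k+1)}$\\
$s=2$, $k\ge7$ & $m^{2/(2k-1)}$ & $m^{2/(k+1)}(\log m)^{k/(k+1)}$\\
$s\ge3$, $k\ge2$ & $m^{s/(ks-1)}$ & $m^{\alpha}(\log m)^{1-\alpha/s}$\\
\bottomrule
\end{tabular}
\end{center}

The star construction already identifies the exponent.

\begin{theorem}[First-order self-similarity]\label{thm:exponent}
For all fixed $k,s\ge2$, we have $f_{k,s}(m)=m^{\alpha+o(1)}$.
\end{theorem}

We next determine the remaining factor.

\begin{theorem}[Upper bound]\label{thm:upper}
For all $k,s\ge2$ there is $C>0$ such that, for all large $m$,
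\[
f_{k,s}(m)\le C\,m^{\alpha}(\log m)^{1-\alpha/s}.
\]
\end{theorem}

This is the random construction of \cite{EPP}, with the density tuned as in \cite{LLS}, and the argument is routine. Our main result is that no hypergraph does better by more than a constant factor.

\begin{theorem}[Lower bound]\label{thm:lower}
For all $k,s\ge2$ there is $c>0$ such that, for all large $m$, every $k$-graph $H$ with $m$ edges satisfies
\[
\iota_s(H)\ge c\,m^{\alpha}(\log m)^{1-\alpha/s}.
\]
\end{theorem}

To gain the logarithm, we align all classes but one at random, and only then choose partners for the vertices of the last class. Each vertex has polynomially many possible partners, so it can find some with which it shares unusually many edges. For two subgraphs of a graph, this large-deviation mechanism is due to Lee, Loh and Sudakov \cite{LLS}.

Theorems \ref{thm:upper} and \ref{thm:lower} determine $f_{k,s}(m)$ up to a constant factor for every fixed $k$ and $s$.

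\subsection{Further results}

The large-deviation argument needs precise control of codegrees. This is provided by a stability theorem, which says that a hypergraph with little self-similarity resembles the random example.

\begin{theorem}[Nearly extremal hypergraphs]\label{thm:structure}
Fix $k,s\ge2$. Let $H$ be a $k$-partite $k$-graph with $m\to\infty$ edges and $\iota_s(H)\le m^{\alpha+o(1)}$. After $o(m)$ edges are deleted, at most $m^{\alpha+o(1)}$ vertices are non-isolated, and every set of $j\le k$ vertices lies in at most
\[
m^{\max\{0,\,1-\alpha j\}+o(1)}
\]
edges.
\end{theorem}

\subsection{Organisation of the paper}

Section \ref{sec:prelim} introduces alignments and degree profiles. Section \ref{sec:upper} proves the upper bound. Section \ref{sec:stars} contains the star construction and the proof of Theorem \ref{thm:exponent}. Section \ref{sec:structure} proves Theorem \ref{thm:structure}, and Section \ref{sec:log} proves Theorem \ref{thm:lower}. Section \ref{sec:discussion} lists some open questions. Two standard lemmas and a moment computation are proved in the appendix.

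\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $(d)_s=d(d-1)\cdots(d-s+1)$, and implicit constants depend only on $k$ and $s$. We identify a hypergraph with its edge set, so $|H|$ is its number of edges.

\subsection{Partite hypergraphs and alignments}

A random partition of the vertices shows that every $k$-graph $H$ has a $k$-partite subgraph with at least $k!\,k^{-k}|H|$ edges. We therefore work mostly with $k$-partite $k$-graphs $H\subseteq V_1\times\dots\times V_k$, and we allow $k=1$.

For $T\subseteq[k]$ and an edge $e=(e_1,\dots,e_k)$, write $e_T=(e_j)_{j\in T}$ and $H_T=\{e_T:e\in H\}$. The \emph{degree} $d(y)$ of $y\in H_T$ is the number of edges $e$ with $e_T=y$. In particular, the empty tuple has degree $|H|$. The \emph{link} of $y$ is the $(k-|T|)$-partite hypergraph obtained by removing $y$ from these edges.

Let $M(H)$ be defined in the same way as $\iota_s(H)$, but using only isomorphisms that preserve every class $V_j$. Then $M(H)\le\iota_s(H)$, and $M$ does not increase on passing to a subgraph or a link.

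We write $\be=(e^1,\dots,e^s)$ for an $s$-tuple of edges, and refer to the superscript as the \emph{copy}. Two such tuples $\be,\bg$ \emph{agree at $j$} if $e^a_j=g^a_j$ for every $a\in[s]$. They \emph{differ at $j$} if $e^a_j\ne g^a_j$ for every $a\in[s]$. A family $\cA\subseteq H^s$ is an \emph{alignment} if each of its members consists of $s$ distinct edges, and any two members either agree or differ at each $j\in[k]$.

\begin{lemma}[From alignments to subgraphs]\label{lem:alignment}
Every alignment $\cA$ satisfies $M(H)\ge|\cA|/s^2$.
\end{lemma}

\begin{proof}
Two members with the same $a$th edge agree at every $j$, so they are equal. Hence each edge occurs in at most $s$ members, and each member shares an edge with at most $s(s-1)$ others. Greedily choose $\cA'\subseteq\cA$ with $|\cA'|\ge|\cA|/s^2$ in which no edge is repeated. The subgraphs $F_a=\{e^a:\be\in\cA'\}$ are edge-disjoint. The map $e^1_j\mapsto e^a_j$ is well defined and injective on each class, and it carries $F_1$ onto $F_a$.
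\end{proof}

\begin{lemma}[Random alignment]\label{lem:average}
Suppose that $|V_j|\le n$ for all $j$, where $n$ is an integer. For every $T\subseteq[k]$,
\[
M(H)\ge s^{-2}\,n^{-(s-1)(k-|T|)}\sum_{y\in H_T}(d(y))_s.
\]
\end{lemma}

\begin{proof}
For each $a\in[s]$ and $j\notin T$, label $V_j$ by an independent uniform injection $\ell^a:V_j\to[n]$. Consider the tuples of $s$ distinct edges with $e^1_T=\dots=e^s_T$ and $\ell^1(e^1_j)=\dots=\ell^s(e^s_j)$ for all $j\notin T$. They form an alignment of expected size $n^{-(s-1)(k-|T|)}\sum_y(d(y))_s$. Apply Lemma \ref{lem:alignment}.
\end{proof}

Distinct leaves will be selected with the following form of Tur\'an's theorem, proved in Appendix \ref{app:standard}.

\begin{lemma}[Selection from random weights]\label{lem:turan}
Let the vertices of a finite graph carry bounded random weights $W_v\ge0$, not all almost surely zero. Let $I$ be the largest size of an independent set of vertices of positive weight. Then
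\[
\Ee I\ge\frac{\bigl(\sum_v\Ee W_v\bigr)^2}{\sum_{u\simeq v}\Ee[W_uW_v]},
\]
where the denominator runs over ordered pairs of equal or adjacent vertices.
\end{lemma}

\subsection{Degree profiles}

From now on, $H$ depends on a parameter $m$ that tends to infinity along some sequence. Error terms $o(1)$ are uniform over vertices and tuples.

We say that a nonempty $H$ has \emph{profile} $h:2^{[k]}\to[0,\infty)$, where $h(\varnothing)=0$ and $h$ does not depend on $m$, if
\[
d(y)=m^{h([k])-h(T)+o(1)}\qquad\text{for all }T\subseteq[k],\ y\in H_T.
\]
Comparing degrees shows that, for $U\subseteq T$,
\begin{equation}\label{eq:extensions}
\text{every member of $H_U$ extends to $m^{h(T)-h(U)+o(1)}$ members of $H_T$.}
\end{equation}
In particular, $h$ is monotone and $|H_T|=m^{h(T)+o(1)}$. We write $h(j)=h(\{j\})$ and $h(j\mid T)=h(T\cup\{j\})-h(T)$. By \eqref{eq:extensions}, $h(j\mid T)\le h(j)$. The link of a member of $H_U$ has profile $T\mapsto h(T\cup U)-h(U)$.

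The next lemma is a standard regularisation, in the spirit of F\"uredi's homogeneous subfamilies \cite{Furedi}. It is also proved in Appendix \ref{app:standard}.

\begin{lemma}[Regularisation]\label{lem:profile}
If $|H|=m^{x+o(1)}$, then along a subsequence $H$ has a subgraph with a profile $h$ satisfying $h([k])=x$.
\end{lemma}

\section{The upper bound}\label{sec:upper}

The relevant number of vertices, both here and in Section \ref{sec:log}, is
\[
n_0:=\bigl\lceil(m^s/\log m)^{\alpha/s}\bigr\rceil.
\]
It satisfies
\begin{equation}\label{eq:n0}
\frac{m^s}{n_0^{k(s-1)+1}}\sim\log m,
\qquad
n_0\log m\sim m^\alpha(\log m)^{1-\alpha/s}.
\end{equation}
For $k\ge2$ we also have $1/k<\alpha<1$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $N=\binom{n_0}{k}$ and $p=2m/N=o(1)$. Let $H$ contain each $k$-subset of $[n_0]$ independently with probability $p$. With high probability, $|H|\ge m$. By \eqref{eq:n0}, $Np^s\le C_1n_0\log m$ for a constant $C_1$. Set
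\[
\ell=\lceil(e^2C_1+2s)\,n_0\log m\rceil.
\]
If $\iota_s(H)\ge\ell$, there are a family $F$ of $\ell$ sets and permutations $\pi_2,\dots,\pi_s$ of $[n_0]$ such that $F,\pi_2F,\dots,\pi_sF$ are pairwise disjoint and contained in $H$. This has probability at most
\[
(n_0!)^{s-1}\binom N\ell p^{s\ell}
\le n_0^{sn_0}\Bigl(\frac{eNp^s}{\ell}\Bigr)^{\ell}
\le\exp(sn_0\log m-\ell)=o(1).
\]
Choose an outcome with $|H|\ge m$ and $\iota_s(H)<\ell$, and delete edges until exactly $m$ remain.
\end{proof}

\section{A first-order lower bound from common stars}\label{sec:stars}

The construction has three steps.
\begin{enumerate}
\item \emph{Align the centres.} A set $S$ of classes is labelled at random, independently in each copy. A class may have far more vertices than labels. It suffices that the labelling be mostly injective on the vertices that remain relevant after the earlier classes are aligned.
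\item \emph{Choose distinct leaves.} Among the tuples of edges whose labels match on $S$, we select many that have distinct vertices in the other classes.
\item \emph{Find the centres.} We pass to a suitable link and enlarge $S$ one class at a time. A class that cannot be added to $S$ is always able to supply leaves.
\end{enumerate}

\subsection{Centres and leaves}

A centre class $V_j$ will receive about $m^{b_j}$ labels. Given such exponents, put
\begin{equation}\label{eq:sigma}
b(T)=\sum_{j\in T}b_j,
\qquad
\sigma(T)=s\,h(T)-(s-1)\,b(T).
\end{equation}
The expected number of tuples in $(H_T)^s$ with matching labels is about $m^{\sigma(T)}$. Hence $\sigma(T)+h(j\mid T)$ estimates the exponent of the number of vertices of $V_j$ that remain relevant once $T$ is aligned.

\begin{proposition}[Common stars]\label{prop:stars}
Let $H$ have profile $h$. Let $S\subseteq[k]$ be linearly ordered, let $b_j\ge0$ for $j\in S$, and let $\beta>0$. Suppose that:
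\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma(T)\ge0$ for every $T\subseteq S$;
\item for each $j\in S$ there is a set $T_j\subseteq S$ of elements preceding $j$ with $\sigma(T_j)+h(j\mid T_j)\le b_j$;
\item $\sigma(T)+h(i\mid T)\ge\beta$ for all $T\subseteq S$ and $i\in[k]\setminus S$;
\item $s\,h([k])-(s-1)b(S)\ge\beta$.
\end{enumerate}
Then $M(H)\ge m^{\beta-o(1)}$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ and put $t_j=\lceil m^{b_j+\eta}\rceil$. For all $a\in[s]$, $j\in S$ and $x\in V_j$, choose an independent uniform label $\ell^a(x)\in[t_j]$. For $T\subseteq S$, call $\by\in(H_T)^s$ \emph{matched} if
\[
\ell^1(y^1_j)=\dots=\ell^s(y^s_j)\qquad\text{for all }j\in T.
\]
A tuple $\be\in H^s$ is matched if its restriction to $S$ is matched. This has probability $\pi=\prod_{j\in S}t_j^{-(s-1)}$. By (iv),
\begin{equation}\label{eq:N}
N:=|H|^s\pi\ge m^{\beta-ks\eta-o(1)}.
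\end{equation}

\paragraph{Removing label collisions.}
We make three definitions together, by induction along the order of $S$.
\begin{itemize}
\item A vertex $x\in V_j$ is \emph{$a$-active} if $(y^a,x)\in H_{T_j\cup\{j\}}$ for some clean $\by\in(H_{T_j})^s$.
\item It is \emph{$a$-retained} if it is $a$-active and no other $a$-active vertex of $V_j$ has the same label $\ell^a$.
\item For $T\subseteq S$, a tuple $\by\in(H_T)^s$ is \emph{clean} if it is matched and every $y^a_j$ is $a$-retained. The empty tuple is clean.
\end{itemize}
A tuple of edges is clean if its restriction to $S$ is clean.

Two clean tuples either agree or differ at every $j\in S$ at which both are defined. Indeed, if they have the same vertex in one copy, then they have the same label in every copy, and a retained vertex is determined by its label.

We claim that, conditional on being matched, a given $\be\in H^s$ is clean with probability $1-o(1)$. Suppose that it is not clean, and let $j$ be the first index for which some $e^a_j$ is not $a$-retained. The restriction of $\be$ to $T_j$ is clean, so $e^a_j$ is $a$-active. There are therefore a vertex $x\ne e^a_j$ and a clean $\by\in(H_{T_j})^s$ with
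\[
(y^a,x)\in H_{T_j\cup\{j\}},\qquad \ell^a(x)=\ell^a(e^a_j).
\]
The tuple $\by$ agrees with $\be$ on some $U\subseteq T_j$ and differs from it on $T_j\setminus U$.

For fixed $j$, $a$ and $U$, the number of pairs $(\by,x)$ with this pattern is, by \eqref{eq:extensions}, at most
\[
m^{s(h(T_j)-h(U))+h(j\mid T_j)+o(1)}.
\]
The labels of $x$ and of the entries of $\by$ outside $U$ are independent of the labels of $\be$. So the conditional probability that $\by$ is matched and $\ell^a(x)=\ell^a(e^a_j)$ equals $t_j^{-1}\prod_{i\in T_j\setminus U}t_i^{-(s-1)}$. The product of these two quantities is at most
\[
m^{\sigma(T_j)-\sigma(U)+h(j\mid T_j)-b_j-\eta+o(1)}\le m^{-\eta+o(1)},
\]
by (i) and (ii). A union bound over $j$, $a$ and $U$ proves the claim.

Let $\cA$ be the set of clean tuples of $s$ distinct edges. Condition (iv) gives $h([k])>0$, so almost all members of $H^s$ have distinct entries. Hence $\Ee|\cA|=(1-o(1))N$.

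\paragraph{Choosing distinct leaves.}
Say that two distinct tuples $\be,\bg$ \emph{conflict} if $e^a_i=g^a_i$ for some $a\in[s]$ and $i\notin S$. A subfamily of $\cA$ without conflicts is an alignment.

Two members of $\cA$ agree on some $T\subseteq S$ and differ on $S\setminus T$. Fix $\be$, $T$, $a$ and $i\notin S$. The number of $\bg$ with this pattern and with $g^a_i=e^a_i$ is at most
\[
|H|^s\,m^{-sh(T)-h(i\mid T)+o(1)}.
\]
For each of them, $\be$ and $\bg$ are both matched with probability $\pi^2\prod_{j\in T}t_j^{s-1}$. By (iii), the expected number of ordered conflicting pairs in $\cA$ is at most $N^2m^{-\beta+ks\eta+o(1)}$.

Apply Lemma \ref{lem:turan} to the conflict graph, with weights $\mathbf 1_{\{\be\in\cA\}}$. By \eqref{eq:N}, some outcome contains an alignment of size at least
\[
\frac{(1-o(1))N^2}{N+N^2m^{-\beta+ks\eta+o(1)}}\ge m^{\beta-ks\eta-o(1)}.
\]
Since $\eta$ is arbitrary, Lemma \ref{lem:alignment} completes the proof.
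\end{proof}

\subsection{Finding the centres}

We secure condition (i) by passing to a link that minimises $\sigma$. A similar step is familiar from work on sunflowers \cite{ALWZ}.

\begin{proposition}[A bound in terms of class sizes]\label{prop:sizes}
Let $H$ have profile $h$, and let $\beta>0$ satisfy
\[
s\,h([k])-(s-1)\sum_{j=1}^k\min\{h(j),\beta\}\ge\beta.
\]
Then $M(H)\ge m^{\beta-o(1)}$.
\end{proposition}

\begin{proof}
Put $b_j=\min\{h(j),\beta\}$ for every $j\in[k]$, and let $U\subseteq[k]$ minimise $\sigma$. Then $\sigma(U)\le0<\beta\le\sigma([k])$, so $U\ne[k]$. Let $H'$ be the link of a member of $H_U$, with classes indexed by $[k]\setminus U$ and profile $h'(T)=h(T\cup U)-h(U)$. The corresponding function \eqref{eq:sigma} is
\[
\sigma'(T)=\sigma(T\cup U)-\sigma(U)\ge0,
\]
so $H'$ satisfies (i) for any choice of $S$.

Start with $S=\varnothing$. As long as there are $j\notin S\cup U$ and $T\subseteq S$ with $\sigma'(T)+h'(j\mid T)\le b_j$, append $j$ to $S$. The resulting ordered set satisfies (ii).

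If $i\notin S\cup U$ at the end, then $\sigma'(T)+h'(i\mid T)>b_i$ for every $T\subseteq S$. Taking $T=\varnothing$ gives $h(i)\ge h'(i)>b_i$. Hence $b_i=\beta$, and (iii) follows. Finally,
\[
s\,h'([k]\setminus U)-(s-1)b(S)\ge\sigma'([k]\setminus U)\ge\sigma([k])\ge\beta,
\]
which is (iv). Proposition \ref{prop:stars} gives $M(H)\ge M(H')\ge m^{\beta-o(1)}$.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $k\ge1$ and $x>0$. If a $k$-partite $k$-graph $H$ has at least $m^{x-o(1)}$ edges, then $M(H)\ge m^{\alpha_kx-o(1)}$.
\end{corollary}

\begin{proof}
Delete edges so that $|H|=m^{x+o(1)}$. By Lemma \ref{lem:profile}, every subsequence has a further subsequence along which $H$ contains a subgraph with a profile $h$ satisfying $h([k])=x$. By \eqref{eq:alpha}, Proposition \ref{prop:sizes} applies to this subgraph with $\beta=\alpha_kx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
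For the lower bound, apply Corollary \ref{cor:exponent} with $x=1$ to a largest $k$-partite subgraph. The upper bound follows from Theorem \ref{thm:upper}.
\end{proof}

\section{Nearly extremal hypergraphs}\label{sec:structure}

We now examine when the bound of Corollary \ref{cor:exponent} can be attained.

\subsection{The sizes of the classes}

\begin{proposition}[All classes have the critical size]\label{prop:rigidity}
Let $H$ have profile $h$ with $h([k])=1$, and suppose that $M(H)\le m^{\alpha+o(1)}$. Then $h(j)=\alpha$ for every $j$.
\end{proposition}

\begin{proof}
Suppose first that $h(j)<\alpha$ for some $j$. By \eqref{eq:alpha}, some $\beta>\alpha$ satisfies
\[
s-(s-1)\bigl((k-1)\beta+h(j)\bigr)\ge\beta.
\]
Proposition \ref{prop:sizes} then contradicts the hypothesis. Thus $h(j)\ge\alpha$ for all $j$.

Next, define $\sigma$ by \eqref{eq:sigma} with every $b_j$ equal to $\alpha$. We claim that
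\begin{equation}\label{eq:sigma-lower}
\sigma(T)\ge\alpha\qquad\text{for every nonempty }T\subseteq[k].
\end{equation}
By \eqref{eq:extensions}, every vertex lies in at most $m^{h(T)-\alpha+o(1)}$ members of $H_T$. We can therefore choose $m^{\alpha-o(1)}$ pairwise disjoint members of $H_T$ greedily. Keep only the edges containing one of them, and contract each chosen member to a vertex of a single new class.

This gives a $(k-|T|+1)$-partite hypergraph $H^*$ with at least $m^{x-o(1)}$ edges, where $x=1-h(T)+\alpha>0$. The contracted tuples are disjoint, so class-preserving isomorphisms lift to $H$, and $M(H^*)\le M(H)$. Corollary \ref{cor:exponent} yields $\alpha_{k-|T|+1}\,x\le\alpha$, that is,
\[
s\bigl(1-h(T)+\alpha\bigr)\le\alpha\bigl((k-|T|+1)(s-1)+1\bigr)=s-(s-1)\alpha(|T|-1).
\]
Rearranging gives \eqref{eq:sigma-lower}.

Finally, let $S=\{j:h(j)=\alpha\}$, and suppose that $S\ne[k]$. We apply Proposition \ref{prop:stars} with $b_j=\alpha$ and $T_j=\varnothing$. Conditions (i) and (ii) hold. Let $i\notin S$. For $T=\varnothing$, the left-hand side of (iii) is $h(i)>\alpha$. For nonempty $T\subseteq S$, applying \eqref{eq:sigma-lower} to $T\cup\{i\}$ gives $\sigma(T)+s\,h(i\mid T)\ge s\alpha$. Consequently,
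\[
\sigma(T)+h(i\mid T)\ge\alpha+\Bigl(1-\frac1s\Bigr)\sigma(T)\ge\frac{3\alpha}{2}.
\]
The left-hand side of (iv) is at least $s-(k-1)(s-1)\alpha=s\alpha$. So (iii) and (iv) hold for some $\beta>\alpha$, a contradiction.
\end{proof}

\subsection{Degrees and codegrees}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Fix $\eps>0$, and call a vertex \emph{light} if its degree is at most $m^{1-\alpha-\eps}$. Suppose that, along a subsequence, at least $\eps m$ edges contain a light vertex. After passing to a further subsequence, at least $\eps m/k$ edges have a light vertex in the same class $V_j$. By Lemma \ref{lem:profile}, these edges contain a subgraph with a profile $h$ satisfying $h([k])=1$. Its degrees in $V_j$ are $m^{1-h(j)+o(1)}$, so $h(j)\ge\alpha+\eps$. This contradicts Proposition \ref{prop:rigidity}.

We may therefore let $\eps\to0$ slowly and delete the $o(m)$ edges that contain a light vertex. Every remaining non-isolated vertex originally had degree at least $m^{1-\alpha-o(1)}$, so there are at most $m^{\alpha+o(1)}$ of them. Discard the isolated vertices.

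For every $T\subseteq[k]$, Lemma \ref{lem:average} and \eqref{eq:alpha} now give
\[
B_T:=\sum_{y\in H_T}(d(y))_s\le m^{\alpha+(s-1)\alpha(k-|T|)+o(1)}=m^{s-(s-1)\alpha|T|+o(1)}.
\]
Put
\[
Q_T=\max\Bigl\{2s,\ 2\Bigl(\frac{B_T\log m}{m}\Bigr)^{1/(s-1)}\Bigr\}\le m^{\max\{0,1-\alpha|T|\}+o(1)}.
\]
If $d(y)\ge Q_T$, then $(d(y))_s\ge d(y)(Q_T/2)^{s-1}$. Such tuples $y$ therefore lie in at most $m/\log m$ edges altogether. Deleting these edges, for every $T$, proves the theorem.
\end{proof}

\section{The logarithmic factor}\label{sec:log}

In this section $k\ge2$, and $H$ satisfies the conclusion of Theorem \ref{thm:structure}:
\begin{equation}\label{eq:codegrees}
d(y)\le m^{\max\{0,1-\alpha|T|\}+o(1)}\qquad\text{for all }T\subseteq[k],\ y\in H_T.
\end{equation}
The proof of Theorem \ref{thm:lower} has three steps.
\begin{enumerate}
\item \emph{Create independent trials.} We cut $V_2$ into $\lambda$ blocks. Once $V_3,\dots,V_k$ are labelled, the labellings of the blocks are independent.
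\item \emph{Choose partners afterwards.} We arrange vertices of $V_1$ into disjoint $s$-tuples that have a common labelled edge in every block. Each such tuple contributes $\lambda$ edges.
\item \emph{Select a degree scale.} Giving the dyadic degree ranges summable weights, we find one range to which this applies with only a constant-factor loss.
\end{enumerate}

\subsection{Leaves with many common edges}

Set
\[
\gamma=\tfrac12\min\{\alpha,\ 1-\alpha,\ k\alpha-1\}>0,
\qquad
\eps_0=\frac{\gamma}{10s}.
\]

\begin{proposition}[Choosing partners]\label{prop:partners}
Suppose that $H$ satisfies \eqref{eq:codegrees}, and that $|V_j|\le n$ for $j\ge2$, where $n=m^{\alpha+o(1)}$ is an integer. Let $X\subseteq V_1$ consist of $m^{\alpha+o(1)}$ vertices of degree at least $D$, where $D=m^{1-\alpha+o(1)}$ is an integer. Put
\[
\mu=\frac{D^s}{n^{(k-1)(s-1)}}.
\]
If $\lambda=m^{o(1)}$ is a positive integer satisfying
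\begin{equation}\label{eq:lambda}
\Bigl(1+\frac{12^s\lambda}{\mu}\Bigr)^{\lambda}\le m^{\eps_0},
\end{equation}
then $M(H)\ge\lambda|X|/(4s^4)$ for all large $m$.
\end{proposition}

We first prepare the links and define the random labelling. For $x\in X$, let $L(x)$ be a set of exactly $D$ tuples from the link of $x$. By \eqref{eq:codegrees} and the choice of $\gamma$, for large $m$,
\begin{equation}\label{eq:two-bounds}
d(y)\le m^{-\gamma}D\quad(y\in H_{\{1,2\}}),
\qquad
d(y)\le m^{-\gamma}|X|\quad(y\in H_{\{2,\dots,k\}}).
\end{equation}

\paragraph{Groups with disjoint links.}
Put $K=\lceil m^{\eps_0}\rceil$. Call $x,x'\in X$ \emph{close} if $|L(x)\cap L(x')|>m^{-\gamma/2}D$. By the second bound in \eqref{eq:two-bounds}, each $x$ is close to at most $m^{-\gamma/2}|X|$ vertices. As long as half of $X$ is unused, we can therefore greedily form a new \emph{group} of $sK$ unused vertices, no two of which are close. This gives at least $|X|/(2sK)$ disjoint groups.

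For each grouped vertex $x$, remove from $L(x)$ the tuples that also belong to the set $L(x')$ of another member $x'$ of its group. At least $D-sKm^{-\gamma/2}D\ge D/2$ tuples remain, and the sets $L(x)$ within a group are now pairwise disjoint. Split each group into sets $A_1,\dots,A_s$ of size $K$. A \emph{candidate} of the group is a member $\bx=(x_1,\dots,x_s)$ of $A_1\times\dots\times A_s$.

\paragraph{Blocks.}
Assign each vertex of $V_2$ independently and uniformly to one of $\lambda$ blocks. For a grouped vertex $x$, the number of tuples of $L(x)$ meeting a given block has mean at least $D/(2\lambda)$. It is a sum of independent terms whose ranges have total length at most $D$ and individual length at most $m^{-\gamma}D$. By Hoeffding's inequality \cite{Hoeffding}, it is smaller than $D/(4\lambda)$ with probability at most $\exp(-m^\gamma/(8\lambda^2))$. Likewise, with high probability every block has at most $n':=\lceil2n/\lambda\rceil$ vertices.

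We may thus fix the blocks so that all have size at most $n'$, and choose sets $L_r(x)\subseteq L(x)$ of exactly $D':=\lceil D/(4\lambda)\rceil$ tuples meeting block $r$, for every grouped $x$ and every $r\in[\lambda]$.

\paragraph{Labels.}
For each copy $a\in[s]$, label each of $V_3,\dots,V_k$ by a uniform injection into $[n]$, and label block $r$ by a uniform injection into $\{r\}\times[n']$. All these injections are independent. Let $\omega$ denote the labellings of $V_3,\dots,V_k$; it is trivial when $k=2$.

For a candidate $\bx$, let $Z_r(\bx)$ count the tuples $\bg\in L_r(x_1)\times\dots\times L_r(x_s)$ that are matched, meaning that for each $j\ge2$ the vertices $g^1_j,\dots,g^s_j$ have the same label in their respective copies. Then
\begin{equation}\label{eq:nu}
\nu:=\Ee Z_r(\bx)=\frac{(D')^s}{(n'n^{k-2})^{s-1}}\ge\frac{\mu}{12^s\lambda}.
\end{equation}

The following lemma says that, given $\omega$, these counts are nearly uncorrelated. Its proof is in Appendix \ref{app:moments}.

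\begin{lemma}[Conditional moments]\label{lem:moments}
Fix a group. With probability $1-o(1)$, the labelling $\omega$ is such that, for all $r\in[\lambda]$ and all candidates $\bx,\bx'$ of the group,
\begin{align*}
\Ee[Z_r(\bx)\mid\omega]&=\bigl(1+O(m^{-\gamma/4})\bigr)\nu,\\
\Ee[Z_r(\bx)Z_r(\bx')\mid\omega]&\le\bigl(1+O(m^{-\gamma/4})\bigr)\bigl(\nu^2+\nu\mathbf 1_{\{\bx=\bx'\}}\bigr).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:partners}]
Put $W(\bx)=\prod_{r=1}^\lambda Z_r(\bx)$. Fix a group, and condition on an $\omega$ as in Lemma \ref{lem:moments}. The blocks are labelled independently and $\lambda m^{-\gamma/4}\to0$. Hence
\[
\Ee[W(\bx)\mid\omega]=(1+o(1))\nu^\lambda,
\qquad
\Ee[W(\bx)W(\bx')\mid\omega]\le(1+o(1))\nu^{2\lambda}\quad(\bx\ne\bx').
\]
Moreover, by \eqref{eq:lambda} and \eqref{eq:nu},
\[
\Ee[W(\bx)^2\mid\omega]\le(1+o(1))\nu^{2\lambda}(1+1/\nu)^\lambda\le(1+o(1))K\nu^{2\lambda}.
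\]
There are $K^s$ candidates, and at most $sK^{2s-1}$ ordered pairs of them intersect. Apply Lemma \ref{lem:turan} to their intersection graph. The conditional expectation of the largest number of pairwise disjoint candidates with $W>0$ is at least
\[
(1-o(1))\frac{K^{2s}}{sK^{2s-1}+K^{s+1}}\ge(1-o(1))\frac{K}{s+1}.
\]
Now average over $\omega$ and sum over the groups. Some labelling has at least $|X|/(4s^2)$ pairwise disjoint candidates with $W>0$.

For each of these candidates $\bx$ and each block $r$, choose one matched tuple $\bg$ counted by $Z_r(\bx)$, and form the $s$ edges $(x_1,g^1),\dots,(x_s,g^s)$. These edges are distinct because $x_1,\dots,x_s$ are distinct. Two tuples formed in this way agree at $1$ if they come from the same candidate, and differ at $1$ otherwise. They agree or differ at each $j\ge2$ because the labellings are injective. We have obtained an alignment of size at least $\lambda|X|/(4s^2)$, and Lemma \ref{lem:alignment} applies.
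\end{proof}

\subsection{Selecting a degree scale}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Suppose that the theorem fails. By \eqref{eq:n0}, there is a sequence of $k$-graphs $H$ with $m\to\infty$ edges and
\begin{equation}\label{eq:contrary}
\iota_s(H)=o(n_0\log m).
\end{equation}
Pass to a largest $k$-partite subgraph and apply Theorem \ref{thm:structure}. This changes the number of edges by a bounded factor, so we may again call it $m$ and retain \eqref{eq:contrary}. Now $H$ is $k$-partite, has at most $m^{\alpha+o(1)}$ vertices, and satisfies \eqref{eq:codegrees}.

Define the \emph{level} of an edge to be the least integer $i\ge0$ such that all its vertices have degree at least $m/(2^in_0)$. Since $\sum_{i\ge0}(i+1)^{-2}<2$, some level $i=i(m)$ contains at least $m/(2(i+1)^2)$ edges. Put $n=2^in_0$. The edges of level $i$ cover at most $n$ vertices of each class.

If $i=0$, apply Lemma \ref{lem:average} with $T=\varnothing$ to these edges. By \eqref{eq:n0}, it gives
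\[
M(H)=\Omega\bigl(m^s/n_0^{k(s-1)}\bigr)=\Omega(n_0\log m).
\]
In view of \eqref{eq:contrary}, we must have $i\ge1$ for large $m$.

Every edge of level $i$ then contains a vertex of degree less than $2m/n$. After renumbering the classes, at least
\[
m':=\frac{m}{2k(i+1)^2}
\]
edges of level $i$ have such a vertex in $V_1$. Let $H'$ consist of these edges, without isolated vertices. Since $m'\le m^{\alpha+o(1)}\cdot2m/n$, we have $2^i/(i+1)^2\le m^{o(1)}$. Thus $i=o(\log m)$ and $n=m^{\alpha+o(1)}$.

Let $D=\lceil m'/(2n)\rceil=m^{1-\alpha+o(1)}$, and let $X$ be the set of vertices of $V_1$ with degree at least $D$ in $H'$. The other vertices of $V_1$ cover at most $m'/2$ edges of $H'$. Therefore
\begin{equation}\label{eq:X}
n\ge|X|\ge\frac{m'/2}{2m/n}=\frac{2^in_0}{8k(i+1)^2}.
\end{equation}
By \eqref{eq:n0}, there is a constant $C_1$ such that
\[
\mu=\frac{D^s}{n^{(k-1)(s-1)}}\ge\frac{m^s}{(4k)^s(i+1)^{2s}\,n^{k(s-1)+1}}\ge2^{-C_1i}\log m.
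\]

For a constant $\kappa\in(0,1)$ to be chosen, put
\[
\lambda=\bigl\lceil\kappa(i+1)^22^{-i}\log m\bigr\rceil.
\]
Then $\lambda\le3\log m$, so $\log(1+12^s\lambda/\mu)\le C_2i$, where $C_2$ does not depend on $\kappa$. Since $i(i+1)^22^{-i}$ is bounded,
\[
\lambda\log\Bigl(1+\frac{12^s\lambda}{\mu}\Bigr)
\le C_2i+C_2\kappa\,i(i+1)^22^{-i}\log m
\le(C_3\kappa+o(1))\log m.
\]
Choose $\kappa$ so that $C_3\kappa<\eps_0$. Then \eqref{eq:lambda} holds for large $m$. Proposition \ref{prop:partners}, applied to $H'$, and \eqref{eq:X} give
\[
\iota_s(H)\ge M(H')\ge\frac{\lambda|X|}{4s^4}\ge\frac{\kappa}{32ks^4}\,n_0\log m.
\]
This contradicts \eqref{eq:contrary} and proves the theorem.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

For all fixed $k,s\ge2$, a random hypergraph of suitable density minimises self-similarity up to a constant factor. The star construction shows that any polynomial departure from the critical class sizes, on a positive fraction of the edges, produces polynomially more overlap. At the critical size, the freedom to choose partners in one class already accounts for the entire logarithmic factor.

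\paragraph{The leading constant.}
We do not know whether $f_{k,s}(m)/(m^\alpha(\log m)^{1-\alpha/s})$ converges. Our argument loses constant factors at several points, beginning with the passage to a partite subgraph. Determining a limit would presumably require the sharp overlap constant of the random construction.

\paragraph{Growing parameters.}
The regularisation and the estimates above treat $k$ and $s$ as constants. It would be interesting to find the order of $f_{k,s}(m)$ when $s$ grows with $m$, as well as the dependence of the constants on $k$.

\paragraph{Algorithmic questions.}
The proofs use random labellings followed by greedy selections, but the reduction to Theorem \ref{thm:structure} is by compactness. It is natural to ask for a deterministic polynomial-time algorithm that finds subgraphs of the size guaranteed by Theorem \ref{thm:lower}.

\appendix

\section{Selection and regularisation}\label{app:standard}

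\begin{proof}[Proof of Lemma \ref{lem:turan}]
Put $P=\sum_vW_v$ and $Q=\sum_{u\simeq v}W_uW_v$. We first show that $P^2\le IQ$ for every outcome, following Motzkin and Straus \cite{MS}. If two adjacent vertices have positive weight, then $Q$ is an affine function of the amount of weight transferred from one to the other. We may therefore move all their weight to one of them without increasing $Q$ or changing $P$. After finitely many such moves, the support is an independent subset of the original support, so it has at most $I$ vertices. The Cauchy--Schwarz inequality then gives $P^2\le IQ$.

A second application of that inequality yields $(\Ee P)^2\le(\Ee\sqrt{IQ})^2\le\Ee I\cdot\Ee Q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
Classify the edges $e$ by the vector $(\lfloor\log_2d(e_T)\rfloor)_{T\subseteq[k]}$. There are $m^{o(1)}$ classes, so one of them, say $H'$, has $\rho|H|$ edges with $\rho=m^{-o(1)}$. There are powers of two $D_T$ such that every $y\in H'_T$ has degree in $[D_T,2D_T)$ in $H$. In particular, $|H'_T|\le|H|/D_T$.

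As long as some $y\in H'_T$, for some $T$, has positive current degree smaller than $2^{-k-1}\rho D_T$, delete all edges containing it. Each tuple is treated at most once, so the number of deleted edges is at most
\[
\sum_{T\subseteq[k]}\frac{|H|}{D_T}\,2^{-k-1}\rho D_T=\frac{|H'|}{2}.
\]
The remaining subgraph is nonempty, and all its tuples indexed by $T$ have degree $D_Tm^{o(1)}$.

Pass to a subsequence along which every $\log D_T/\log m$ converges, and denote the limit by $x-h(T)$. Since $1\le D_T\le|H|$, with $D_{[k]}=1$ and $D_\varnothing>|H|/2$, we have $h\ge0$, $h([k])=x$ and $h(\varnothing)=0$.
\end{proof}

\section{Technical estimates for the logarithmic factor}\label{app:moments}

We keep the notation of Section \ref{sec:log}. Write $n_2=n'$ and $n_j=n$ for $j\ge3$, so that $n_j=m^{\alpha+o(1)}$ for every $j\ge2$. Recall also that $D'=m^{1-\alpha+o(1)}$.

\subsection{Partial overlaps}

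For $T\subseteq\{2,\dots,k\}$, let $d_T$ be the largest degree of a member of $H_{\{1\}\cup T}$. We claim that, if $T$ is a nonempty proper subset of $\{2,\dots,k\}$, then
\begin{equation}\label{eq:partial}
R_T:=\Bigl(\frac{d_T}{D'}\Bigr)^{s}\prod_{j\in T}n_j^{s-1}\le m^{-\alpha+o(1)}.
\end{equation}
By \eqref{eq:codegrees}, we have $d_T/D'\le m^{-\min\{\alpha|T|,\,1-\alpha\}+o(1)}$. By \eqref{eq:alpha}, we have $s(1-\alpha)=(k-1)(s-1)\alpha$. The exponent of $R_T$ is therefore at most
\[
\max\bigl\{-\alpha|T|,\ -(s-1)\alpha(k-1-|T|)\bigr\}+o(1),
\]
which proves \eqref{eq:partial}.

Now consider two tuples $\bg,\bg'$ in the same block, and a coordinate $j\ge2$. The labellings are injective, so the probability that both tuples are matched in coordinate $j$ is
\begin{equation}\label{eq:pair}
\begin{cases}
n_j^{-(s-1)}&\text{if they agree at }j,\\
\bigl(n_j(n_j-1)\bigr)^{-(s-1)}&\text{if they differ at }j,\\
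0&\text{otherwise.}
\end{cases}
\end{equation}
Different coordinates are independent. For given candidates $\bx,\bx'$, block $r$ and set $T$, at most $(D')^sd_T^s$ pairs
\[
\bg\in\prod_aL_r(x_a),\qquad\bg'\in\prod_aL_r(x'_a)
\]
agree on $T$.

\subsection{Conditional moments}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Put $\nu_r(\bx)=\Ee[Z_r(\bx)\mid\omega]$. This is $(n')^{-(s-1)}$ times the number of tuples in $\prod_aL_r(x_a)$ that are matched in coordinates $3,\dots,k$. Its mean is $\nu$.

To bound its second moment, classify pairs of tuples by the set $T\subseteq\{3,\dots,k\}$ on which they agree. By \eqref{eq:pair}, the set $T=\varnothing$ contributes at most $(1+O(1/n))\nu^2$, and each nonempty $T$ contributes $O(R_T\nu^2)$. Hence \eqref{eq:partial} gives, for large $m$,
\begin{equation}\label{eq:variance}
\operatorname{Var}\nu_r(\bx)\le m^{-\gamma}\nu^2.
\end{equation}

Next, split the pairs $(\bg,\bg')$ counted by $Z_r(\bx)Z_r(\bx')$ into three types.
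\begin{itemize}
\item The tuples differ at $2$. By \eqref{eq:pair}, their conditional contribution is at most $(1+O(1/n'))\nu_r(\bx)\nu_r(\bx')$.
\item The tuples are equal. Since the sets $L(x)$ in a group are disjoint, this forces $\bx=\bx'$. The conditional contribution is then $\nu_r(\bx)$.
\item The tuples are distinct and agree at $2$. They agree on a nonempty proper subset $T$ of $\{2,\dots,k\}$ and differ elsewhere. Denote their conditional contribution by $Y_r(\bx,\bx')$.
\end{itemize}
By \eqref{eq:partial} and \eqref{eq:pair}, for large $m$,
\begin{equation}\label{eq:Y}
\Ee Y_r(\bx,\bx')\le m^{-\gamma}\nu^2.
\end{equation}

Apply Chebyshev's inequality to \eqref{eq:variance} and Markov's inequality to \eqref{eq:Y}. The bounds
\[
|\nu_r(\bx)-\nu|\le m^{-\gamma/4}\nu,
\qquad
Y_r(\bx,\bx')\le m^{-\gamma/4}\nu^2
\]
hold for all $r$, $\bx$ and $\bx'$ in the group, except with probability at most
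\[
\lambda K^sm^{-\gamma/2}+\lambda K^{2s}m^{-3\gamma/4}=o(1).
\]
Here we used $K^{2s}=O(m^{\gamma/5})$ and $\lambda=m^{o(1)}$. Since $1/n'=O(m^{-\gamma/4})$, adding the three contributions proves the lemma.
\end{proof}

\end{document}
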